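# Restricting linear syzygies to large subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** Eisenbud, Green, Hulek and Popescu proved that if $X\subset\mathbb P^r$ satisfies $\mathbf N_{2,p}$, then a section of $X$ of dimension $\le 1$ by a linear space $\Lambda$ of dimension $\le p$ is $2$-regular. We double this range: if $\dim\Lambda\le 2p$, the section again satisfies $\mathbf N_{2,p}$ and is $3$-regular. The statement fails for $\dim\Lambda=2p+1$.

More generally, let $X$ satisfy $\mathbf N_{d,p}$ and let $\dim\Lambda\le \ell p$. We show that a section of dimension $\le p$ is $(\ell(d-1)+1)$-regular, provided the equations of $\Lambda$ form a regular sequence on $X$ away from a curve. Its syzygies of the highest possible weight are spanned by products of syzygies of $X$. The bound is attained for every $p$ and $\ell$ with suitable $d$, and neither hypothesis on the section can be dropped. We deduce regularity bounds for ideals of Cohen-Macaulay defect $\le p$, and bounds for the length of finite sections.

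&nbsp;

Let $k$ be an algebraically closed field of any characteristic, let $S=k[x_0,\dots,x_r]$, and let $X\subset\mathbb P^r$ be a nonempty closed subscheme with saturated ideal $I_X$ and coordinate ring $S_X=S/I_X$. We write
$$K_{i,j}(X)=\operatorname{Tor}^S_i(S_X,k)_{i+j},\qquad \rho_a(X)=\max\{\,j\mid K_{i,j}(X)\ne0\text{ for some }i\le a\,\}.$$
These spaces form a graded-commutative algebra, with $K_{i,j}\cdot K_{i',j'}\subset K_{i+i',j+j'}$. The scheme $X$ satisfies $\mathbf N_{d,p}$ if $\rho_p(X)\le d-1$; we allow $I_X$ to contain linear forms. We call $X$ *$m$-regular* if its ideal sheaf is $m$-regular, that is, if $\rho_a(X)\le m-1$ for all $a$.

Eisenbud-Green-Hulek-Popescu [2004, Theorem 1.1] proved that if $X$ satisfies $\mathbf N_{2,p}$, and $\Lambda$ is a linear space with
$$\dim\Lambda\le p\qquad\text{and}\qquad \dim X\cap\Lambda\le1,$$
then $X\cap\Lambda$ is $2$-regular. Our purpose is to remove the first restriction and to relax the second.

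By a *section* of $X$ by $\Lambda$ we mean a nonempty union $Y$ of connected components of the scheme $X\cap\Lambda$. Its syzygies are computed over the coordinate ring of $\Lambda$, and there are natural restriction maps $K_{i,j}(X)\to K_{i,j}(Y)$. We call $Y$ *admissible* if the linear equations of $\Lambda$ form a regular sequence on $\mathcal O_{X,y}$ for all $y\in Y$ outside a closed set of dimension $\le1$. This holds in each of the following cases:

- $\dim Y\le1$;
- $\Lambda$ is general, or $\Lambda=\mathbb P^r$;
- $X$ is locally Cohen-Macaulay and meets $\Lambda$ properly.

In Section 1 we show that $\mathbf N_{2,p}$ passes to admissible sections of dimension $\le p$ whenever $\dim\Lambda\le2p$. For reduced $X$ no bound on the dimension of the section is needed. This contains the theorem quoted above, because for a subscheme of $\mathbb P^p$ the property $\mathbf N_{2,p}$ is the same as $2$-regularity. It is a special case of a result valid for every $\Lambda$ and every $d$. Section 2 contains consequences for homogeneous ideals. In Section 3 we bound the length of finite sections for $\dim\Lambda\le 2p+1$.

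The closest earlier results concern regularity. Eisenbud-Huneke-Ulrich [2006] bound the regularity of a tensor product when $\operatorname{Tor}_1$ has dimension $\le1$, the condition on which admissibility is modelled. For $\dim S/I\le1$ they also bound the regularity of $S/I$ in terms of two complementary steps of its resolution. Yang [2026, Theorem 1.3] proves that $\operatorname{reg}S/I\le(d-1)\lceil n/p\rceil$ for an Artinian quotient of a polynomial ring in $n$ variables over $\mathbb C$. He needs only a weaker, "virtual" form of $\mathbf N_{d,p}$, so the regularity assertion of Theorem 1.2 for finite sections is essentially his. Artinian monomial quotients were treated by Dao-Eisenbud [2022], and Koszul algebras by Avramov-Conca-Iyengar [2015]. In arbitrary dimension, McCullough [2021] gives a linear bound of the kind obtained by taking $a_2=\dots=a_\ell=1$ in Corollary 2.1.

What we add is the regularity bound with slope $(d-1)/p$ in all dimensions up to $p$, and the description of the syzygies of the section. The latter, including the inheritance of $\mathbf N_{2,p}$, appears to be new even for finite sections.

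Some questions about quadrics are not settled here. We do not know whether the regularity bound for $d=2$ is attained for all $p$ and $\ell$. Nor do we determine the largest $\dim\Lambda$ for which the whole intersection $X\cap\Lambda$ inherits $\mathbf N_{2,p}$, if $3$-regularity is not also required.

## 1 Syzygies of linear sections

Throughout, $p\ge1$, $\ell\ge 1$ and $d\ge2$.

**Theorem 1.1** *Let $X\subset\mathbb P^r$ satisfy $\mathbf N_{2,p}$, and let $Y$ be an admissible section of $X$ by a linear space of dimension $\le2p$. Assume that $\dim Y\le p$ or that $X$ is reduced. Then $Y$ satisfies $\mathbf N_{2,p}$ and is $3$-regular, and $K_{i,2}(X)\to K_{i,2}(Y)$ is surjective for every $i$.*

The next theorem covers linear spaces of every dimension.

**Theorem 1.2** *Let $X\subset\mathbb P^r$ satisfy $\mathbf N_{d,p}$, and let $Y$ be an admissible section of $X$ by a linear space of dimension $\le\ell p$. Assume $\dim Y\le p$, and set $m=\ell(d-1)$. Then $Y$ is $(m+1)$-regular, and $K_{i,m}(X)\to K_{i,m}(Y)$ is surjective for every $i$. If $\ell\ge2$, then $Y$ satisfies $\mathbf N_{m,q}$ with*
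$$q=p+(\ell-2)\bigl(\lfloor p/2\rfloor+1\bigr).$$

Both follow from a statement that makes no linearity assumption.

**Theorem 1.3** *Let $Y$ be an admissible section of $X\subset\mathbb P^r$ by $\Lambda$. Let $a_1,\dots,a_\ell\ge0$ and $m$ be integers with*
$$a_1\ge\dim Y,\qquad a_1+\dots+a_\ell\ge\dim\Lambda,\qquad m\ge\rho_{a_1}(X)+\dots+\rho_{a_\ell}(X).$$

*a) The scheme $Y$ is $(m+1)$-regular.*

*b) For every $i$, the space $K_{i,m}(Y)$ is spanned by the restrictions of products $u_1\cdots u_\ell\in K_{i,m}(X)$, where $u_s\in K_{i_s,j_s}(X)$ and $i_s\le a_s$.*

**Remark 1.4** The following examples show the limits of these statements. In 1) and 2) we take $k=\mathbb C$.

1) *The number $2p$ in Theorem 1.1 is optimal.* By Voisin [2005], a general canonical curve $X$ of genus $g=2p+3$ satisfies $\mathbf N_{2,p}$. A general hyperplane section $Y$ consists of $2g-2$ points in $\mathbb P^{2p+1}$. They impose only $h^0(2K_X)-h^0(K_X)=2g-3$ conditions on quadrics, so $Y$ is not $3$-regular. For $y\in Y$ we have $h^0(K_X+y)=h^0(K_X)$, so every quadric containing $Y\setminus\{y\}$ contains $y$. Thus the section $Y\setminus\{y\}$ fails even $\mathbf N_{2,1}$.

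2) *Whole general sections of smooth varieties need not inherit $\mathbf N_{2,1}$.* Let $X$ be the product of a K3 surface and $\mathbb P^1$. In a sufficiently ample embedding $X$ is projectively normal and satisfies $\mathbf N_{2,p}$ (Green [1984]), the ring $S_X$ has depth $3$, and $H^3_{\mathfrak m}(S_X)=H^2(\mathcal O_X)=k$ lies in degree $0$. The quotient of $S_X$ by three general linear forms therefore has $H^0_{\mathfrak m}=k(-3)$. Hence the ideal of a general finite section needs a cubic generator.

3) *The regularity bound in Theorem 1.2 is attained for all $p$ and $\ell$.* A complete intersection of $\ell p$ forms of degree $e+1$ in $\Lambda=\mathbb P^{\ell p}$ satisfies $\mathbf N_{d,p}$ with $d-1=pe$, and has regularity exactly $\ell(d-1)+1$. Compare Dao-Eisenbud [2022]. For $d=2$, the bound is attained for $\ell=2$ by $p+3$ general points of $\mathbb P^{p+1}$, and for $\ell=3$ by example 1).

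4) *The hypothesis $\dim Y\le p$ in Theorem 1.2 is optimal for every $p$.* The example has large $d$, and uses the construction of Ullery [2014]. Let $P=k[z_0,\dots,z_p]$, and let $M$ be the graded $k$-dual of $P/(z_0,\dots,z_p)^{\nu+1}$, shifted so as to be generated in degree $0$. Then $M_\nu\ne0$, and the shifts in the resolution of $M$ are $0,1,\dots,p,\nu+p+1$.

Choose $e$ at least the number of generators of $M$, and let $M'$ be obtained from $M$ by the flat base change $z_i\mapsto z_i^e$. Put $Q=P[y_0,y_1]$ and $J=(y_0,y_1)$. Since $J^e/J^{e+1}\cong P(-e)^{e+1}$, there is an ideal $I$ between $J^{e+1}$ and $J^e$ with an exact sequence
$$0\to M'(-e)\to Q/I\to Q/J^e\to0 .$$
For $i\le p$ the $i$-th syzygies of $M'(-e)$ over $Q$ have degree $\le(i+1)e$, and $\operatorname{reg}Q/J^e=e-1$. Thus $I$ satisfies $\mathbf N_{d,p}$ with $d-1=(p+1)e$. On the other hand $M'$ has finite length, so $\operatorname{reg}Q/I\ge(\nu+1)e$.

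After adjoining one variable, $I$ is the saturated ideal of a scheme $X\subset\Lambda=\mathbb P^{p+3}$ of dimension $p+1$. The ratio of its regularity to $d$ is unbounded as $\nu$ grows.

5) *Admissibility cannot be omitted.* Eisenbud-Green-Hulek-Popescu [2004, Remark 1.4] give a $2$-regular variety with a $2$-dimensional section in $\mathbb P^4$ that fails $\mathbf N_{2,2}$.

&nbsp;

The proofs use complexes that are exact away from a small set, a method going back to Gruson-Lazarsfeld-Peskine [1983]. Our complex is a tensor product of truncated resolutions. Tensor products of two resolutions appear in Eisenbud-Huneke-Ulrich [2006], and exterior powers of a linear strand in Yang [2026].

We index complexes homologically. For a complex $C$, we write $C_{\le a}$ for the subcomplex formed by the terms $C_i$ with $i\le a$, and $C_{>a}=C/C_{\le a}$. A bounded complex $\mathcal C$ of sheaves, with homology sheaves $\mathcal H_j(\mathcal C)$, has two spectral sequences
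$${}'E_1^{-j,l}=H^l(\mathcal C_j)\Longrightarrow\mathbf H^{l-j}(\mathcal C),\qquad {}''E_2^{l,-j}=H^l(\mathcal H_j(\mathcal C))\Longrightarrow\mathbf H^{l-j}(\mathcal C).$$
The same holds for cohomology with supports in a closed set.

Keep the hypotheses of Theorem 1.3, and put $n=\dim\Lambda$. Let $F$ be the minimal $S$-free resolution of $S_X$, and set
$$T=F_{\le a_1}\otimes_S\cdots\otimes_SF_{\le a_\ell}.$$
Then $T_0=S$, and
$$T_j\text{ is generated in degrees }\le j+m.\tag{1}$$
Let $\mathcal F$ and $\mathcal T$ be the restrictions to $\Lambda$ of the associated complexes of sheaves. Both have $\mathcal O_\Lambda$ in degree $0$, and both have an augmentation to $\mathcal O_Y$.

**Lemma 1.5** *For every vector bundle $\mathcal E$ on $\Lambda$ and every $q\ge0$, the augmentation induces a surjection*
$$\mathbf H^q(\mathcal T\otimes\mathcal E)\to H^q(\mathcal E|_Y).$$

*Proof.* The homology of $\mathcal T$ may be supported on all of $Y$, so we do not lift classes to $\mathcal T$ directly. We lift them first to $\mathcal F$ and then move them into $\mathcal T$. We work with supports in $Y$, so that the other components of $W=X\cap\Lambda$ play no role.

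Since $Y$ is open and closed in $W$, a coherent sheaf supported on $W$ is the direct sum of a sheaf supported on $Y$ and one supported away from $Y$. Its cohomology with supports in $Y$ is the ordinary cohomology of the first summand. Recall also that $H^l_Y$ vanishes on all sheaves on $\Lambda$ for $l>n$.

We have $\mathcal H_j(\mathcal F)=\mathcal Tor_j(\mathcal O_X,\mathcal O_\Lambda)$. By admissibility, for $j\ge1$ the support of this sheaf meets $Y$ in dimension $\le1$. Hence $H^l_Y(\mathcal H_j(\mathcal F)\otimes\mathcal E)=0$ for $j\ge1$ and $l\ge2$. All differentials leaving ${}''E^{q,0}$ therefore vanish, and
$$\mathbf H^q_Y(\mathcal F\otimes\mathcal E)\to H^q(\mathcal E|_Y)\tag{2}$$
is surjective.

Set $\mathcal U=\mathcal F_{\le a_2}\otimes\cdots\otimes\mathcal F_{\le a_\ell}$, with $\mathcal U=\mathcal O_\Lambda$ if $\ell=1$. The inclusion $\mathcal F=\mathcal F\otimes\mathcal U_0\subset\mathcal F\otimes\mathcal U$ commutes with the augmentations to $\mathcal O_Y$. So (2) shows that
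$$\mathbf H^q_Y(\mathcal F\otimes\mathcal U\otimes\mathcal E)\to H^q(\mathcal E|_Y)\tag{3}$$
is surjective as well.

Now consider the exact sequence of complexes
$$0\to\mathcal T\to\mathcal F\otimes\mathcal U\to\mathcal C\to0,\qquad\mathcal C=\mathcal F_{>a_1}\otimes\mathcal U .$$
Away from $W$ the complex $\mathcal F$ is locally split exact. There $\mathcal F_{\le a}$ is locally homotopy equivalent to a free module placed in degree $a$, and $\mathcal F_{>a}$ to one placed in degree $a+1$. Thus away from $W$ the homology of $\mathcal C$ is concentrated in degree $1+\sum a_s>n$.

It follows that $H^{q+j}_Y(\mathcal H_j(\mathcal C)\otimes\mathcal E)=0$ for every $j$:

- if $j\le a_1$, because $\mathcal C_j=0$;
- if $a_1<j\le n$, because $\mathcal H_j(\mathcal C)$ is supported on $W$ and $q+j>a_1\ge\dim Y$;
- if $j>n$, because $q+j>n$.

Hence $\mathbf H^q_Y(\mathcal C\otimes\mathcal E)=0$, and $\mathbf H^q_Y(\mathcal T\otimes\mathcal E)$ maps onto the source of (3). The resulting surjection $\mathbf H^q_Y(\mathcal T\otimes\mathcal E)\to H^q(\mathcal E|_Y)$ factors through $\mathbf H^q(\mathcal T\otimes\mathcal E)$. ∎

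*Proof of Theorem 1.3.* a) Apply Lemma 1.5 with $\mathcal E=\mathcal O_\Lambda(m-q)$. By (1), the bundle $\mathcal T_j(m-q)$ is a sum of line bundles of degree $\ge-(q+j)$. So $H^{q+j}(\mathcal T_j(m-q))=0$ whenever $q+j\ge1$.

For $q\ge1$ this gives $\mathbf H^q(\mathcal T(m-q))=0$, and hence $H^q(\mathcal O_Y(m-q))=0$. For $q=0$ it shows that $H^0(\mathcal O_\Lambda(m))$ maps onto $\mathbf H^0(\mathcal T(m))$, and hence onto $H^0(\mathcal O_Y(m))$. Since $m\ge0$, the ideal sheaf sequence yields $H^{q+1}(\mathcal I_{Y,\Lambda}(m-q))=0$ for all $q\ge0$.

b) Let $A$ be the coordinate ring of $\Lambda$, let $G$ be the minimal $A$-free resolution of the coordinate ring of $Y$, and let $\mathcal G$ be its sheafification. The ideal of $Y$ is saturated, so $G_j=0$ for $j>n$. By a), $G_j$ is generated in degrees $\le j+m$. The assertion is trivial for $i=0$ and for $i>n$, so assume $1\le i\le n$.

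Lift the multiplication of $S_X$ to a map of complexes $F^{\otimes\ell}\to F$, and let $\mu:T\to F$ be its restriction. Then $\mu\otimes k$ is the $\ell$-fold product in $\operatorname{Tor}^S(S_X,k)$. Composing $\mu\otimes A$ with a comparison map $F\otimes A\to G$ gives a map
$$\psi:T\otimes A\to G$$
that is the identity in degree $0$. We must show that $\psi$ induces a surjection $(T_i\otimes k)_{i+m}\to(G_i\otimes k)_{i+m}$.

Take $\mathcal E=\Omega^i_\Lambda(i+m)$. By Bott's formula, for $l\ge1$,
$$H^l(\mathcal E(-t))=0\quad\text{unless }(l,t)=(i,i+m),\ \text{ or }\ l=n\text{ and }t>n+m,\tag{4}$$
and $H^i(\mathcal E(-i-m))=k$. Thus for a free $A$-module $P$ generated in degrees $\le i+m$ there is a natural identification
$$H^i(\widetilde P\otimes\mathcal E)=(P\otimes k)_{i+m}.$$
So the map we must study is the one induced by $\psi$ on the terms ${}'E_1^{-i,i}$ of the spectral sequences of $\mathcal T\otimes\mathcal E$ and $\mathcal G\otimes\mathcal E$.

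By (4) and the degree bounds, in both spectral sequences the only terms of total degree $0$ that can be nonzero are ${}'E^{0,0}$ and ${}'E^{-i,i}$. In each case ${}'E_\infty^{-i,i}$ is therefore a natural quotient of $\mathbf H^0$. Since $\mathbf H^0(\mathcal G\otimes\mathcal E)=H^0(\mathcal E|_Y)$, Lemma 1.5 shows that $\psi$ is surjective on $\mathbf H^0$, hence on ${}'E_\infty^{-i,i}$.

It remains to check that ${}'E_\infty^{-i,i}={}'E_1^{-i,i}$ for $\mathcal G\otimes\mathcal E$. The differentials leaving this position land in subquotients of $H^{j+1}(\mathcal G_j\otimes\mathcal E)$ with $0\le j<i$. These groups vanish by (4), since such $G_j$ are generated in degrees $<i+m$.

The differentials arriving there start from subquotients of $H^{j-1}(\mathcal G_j\otimes\mathcal E)$ with $i<j\le n$. By (4) only $j=i+1$ can contribute. In that case $i<n$, so $\bigoplus_tH^i(\mathcal E(t))$ is annihilated by the maximal ideal, and the differential is zero because $G$ is minimal. ∎

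*Proof of Theorem 1.2.* The first two assertions are Theorem 1.3 with $a_1=\dots=a_\ell=p$.

For the last, let $\ell\ge2$ and suppose $K_{i,m}(Y)\ne0$. There is then a nonzero product $u_1\cdots u_\ell\in K_{i,m}(X)$ with $u_s\in K_{i_s,j_s}(X)$ and $i_s\le p$. Each $j_s$ is at most $d-1$ and their sum is $\ell(d-1)$, so all $j_s$ equal $d-1$.

By graded commutativity we may assume $i_1\le\dots\le i_\ell$. Since $0\ne u_1u_2\in K_{i_1+i_2,\,2d-2}(X)$ and $2d-2>d-1$, property $\mathbf N_{d,p}$ forces $i_1+i_2\ge p+1$. Then $i_s\ge\lfloor p/2\rfloor+1$ for $s\ge2$, and so $i=\sum i_s\ge q+1$. Together with the regularity bound, this gives $\rho_q(Y)\le m-1$. ∎

*Proof of Theorem 1.1.* If $\dim Y\le p$, this is Theorem 1.2 with $d=\ell=2$.

Suppose instead that $X$ is reduced and $\dim Y>p$. Then $\dim Y\ge2$, so the equations of $\Lambda$ form a regular sequence on $X$ at a general point of a top-dimensional component of $Y$. Hence
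$$\operatorname{codim}X\le\dim\Lambda-\dim Y<p.$$
A reduced scheme satisfying $\mathbf N_{2,c}$ with $c=\operatorname{codim}X$ is $2$-regular (Eisenbud-Green-Hulek-Popescu [2004, Corollary 1.7] and [2006]). So $X$ is $2$-regular, and Theorem 1.3 with $\ell=1$ and $a_1=\dim\Lambda$ shows that $Y$ is $2$-regular. All three assertions follow. ∎

## 2 Regularity from the first steps of a resolution

The results of Section 1 have content even when $\Lambda$ is the whole space. We use the notation $\rho_a$ and $\mathbf N_{d,p}$ also for quotients $S/I$ with $I$ not saturated.

**Corollary 2.1** *Let $I\subsetneq S$ be a homogeneous ideal, let $h=\operatorname{pd}S/I$, and let $\delta=\dim S/I-\operatorname{depth}S/I$. If $a_1,\dots,a_\ell\ge 0$ satisfy $a_1\ge\delta$ and $a_1+\dots+a_\ell\ge h$, then*
$$\operatorname{reg}S/I\le\rho_{a_1}(S/I)+\dots+\rho_{a_\ell}(S/I).$$
*In particular, if $I$ satisfies $\mathbf N_{d,p}$ and $\delta\le p$, then*
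$$\operatorname{reg}S/I\le(d-1)\lceil h/p\rceil .$$

*Proof.* Factor out a maximal $S/I$-regular sequence of linear forms, and then adjoin one variable. Neither step changes the graded Betti numbers. The result is the coordinate ring of a scheme $X\subset\mathbb P^h$ of dimension $\delta$. Apply Theorem 1.3 with $\Lambda=\mathbb P^h$ and $Y=X$. ∎

The ideals of Remark 1.4, 4) have $\delta=p+1$, so the condition $\delta\le p$ cannot be relaxed. For reduced schemes defined by quadrics, Theorem 1.1 gives a statement with no condition on depth or dimension.

**Corollary 2.2** *A reduced subscheme of $\mathbb P^{2p}$ that satisfies $\mathbf N_{2,p}$ is $3$-regular.* ∎

We can also say from which degree on the equations of a section extend to $X$. The case $d=2$, $\ell=1$, $\dim X\cap\Lambda=0$ of the surjectivity below is Theorem 1.2 of Eisenbud-Green-Hulek-Popescu [2004].

**Corollary 2.3** *Let $X$ satisfy $\mathbf N_{d,p}$. Suppose that $\dim\Lambda<\ell p$, that $\dim X\cap\Lambda<p$, and that $\mathcal Tor_1(\mathcal O_X,\mathcal O_\Lambda)$ has finite support. Then $\operatorname{reg}S/(I_X+I_\Lambda)\le\ell(d-1)$. In particular*
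$$H^0(\mathcal I_X(t))\to H^0(\mathcal I_{X\cap\Lambda,\Lambda}(t))$$
*is surjective for $t>\ell(d-1)$.*

*Proof.* Adjoin a variable, and let $X'$ and $\Lambda'$ be the cones over $X$ and $\Lambda$. Then $X'$ satisfies $\mathbf N_{d,p}$, and $\dim\Lambda'\le\ell p$.

The intersection $Y=X'\cap\Lambda'$ has dimension $\le p$. The equations of $\Lambda'$ form a regular sequence on $X'$ at every point of $Y$ where their first Koszul homology $\mathcal Tor_1(\mathcal O_{X'},\mathcal O_{\Lambda'})$ vanishes. This sheaf is supported on the cone over a finite set, so $Y$ is admissible.

The extension of $I_X+I_\Lambda$ is saturated, because the new variable is a nonzerodivisor modulo it. It is therefore the ideal of $Y$, and Theorem 1.2 gives the regularity bound. It follows that $I_X+I_\Lambda$ agrees with its saturation in degrees $>\ell(d-1)$. ∎

## 3 Multisecant spaces

For $n\le p$, the theorem of Eisenbud-Green-Hulek-Popescu bounds the length of a finite section by an $n$-plane by $n+1$. We extend this to $n\le2p+1$. Since a section may be any union of connected components, the result applies to the isolated points of $X\cap\Lambda$ even when components of positive dimension are present.

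**Theorem 3.1** *Let $X\subset\mathbb P^r$ satisfy $\mathbf N_{2,p}$, and let $Y$ be a finite section of $X$ by a linear space $\Lambda$ of dimension $n$.*

*a) If $p\le n\le2p$, then $\operatorname{length}Y\le\dfrac{(n+1)(n+2)}{p+2}$.*

*b) If $n=2p+1$, then $\operatorname{length}Y\le2n+2$.*

*Proof.* a) Eisenbud-Schreyer [2009] proved that a Cohen-Macaulay quotient of a polynomial ring, of codimension $n$ and with $i$-th syzygies in degrees $\le t_i$, has multiplicity at most $t_1\cdots t_n/n!$. For the coordinate ring of $Y$, Theorem 1.1 allows $t_i=i+1$ for $i\le p$ and $t_i=i+2$ for $i>p$. The product of these numbers is $(n+2)!/(p+2)$.

b) Here $Y$ need not satisfy $\mathbf N_{2,p}$, by Remark 1.4, 1). We apply Lemma 1.5 directly to one of the supernatural bundles of Eisenbud-Schreyer [2009].

Let $\pi:(\mathbb P^1)^n\to\mathbb P^n\cong\Lambda$ be multiplication of binary linear forms. It is finite and flat of degree $n!$, and $\pi^*\mathcal O(1)=\mathcal O(1,\dots,1)$. Put
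$$(\tau_1,\dots,\tau_n)=(2,\dots,p+1,\ p+3,\dots,2p+2,\ 2p+4),\qquad \mathcal E=\pi_*\mathcal O(\tau_1-1,\dots,\tau_n-1).$$
Then $\mathcal E$ has rank $n!$ and $h^0(\mathcal E)=\prod\tau_j=(2n+2)\,n!$. So it suffices to show that $H^0(\mathcal E)\to H^0(\mathcal E|_Y)$ is surjective.

By the Künneth formula, for $l\ge1$ the group $H^l(\mathcal E(-t))$ vanishes unless
$$(l,t)=(p,\,p+2),\quad\text{or}\quad(l,t)=(2p,\,2p+3),\quad\text{or}\quad l=n\text{ and }t>2p+4.\tag{5}$$

Take $(a_1,a_2,a_3)=(p,p,1)$, and let $\mu:T\to F$ be as in Section 1. By Lemma 1.5, any $\xi\in H^0(\mathcal E|_Y)$ lifts to $\mathbf H^0(\mathcal T\otimes\mathcal E)$. Since $T_n$ is generated in degrees $\le n+3=2p+4$, we have $H^j(\mathcal T_j\otimes\mathcal E)=0$ for $j>2p$. Hence $\xi$ lifts to a class $\eta\in\mathbf H^0(\mathcal T_{\le2p}\otimes\mathcal E)$.

By (5), the map $H^{2p}(\mathcal T_{2p}\otimes\mathcal E)\to H^{2p}(\mathcal F_{2p}\otimes\mathcal E)$ induced by $\mu$ is a direct sum of copies of the product map
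$$\bigoplus_{\substack{a+b=2p-1\\ a,b\le p}}K_{a,1}(X)\otimes K_{b,1}(X)\otimes K_{1,1}(X)\longrightarrow K_{2p,3}(X).$$
This map is zero: one of $a,b$ equals $p-1$, and $K_{p-1,1}(X)\cdot K_{1,1}(X)\subset K_{p,2}(X)=0$. Therefore $\mu(\eta)$ comes from $\mathbf H^0(\mathcal F_{\le2p-1}\otimes\mathcal E)$.

Finally, $H^j(\mathcal F_j\otimes\mathcal E)=0$ for $1\le j\le2p-1$, by (5) and the vanishing of $K_{p,2}(X)$. So $\mu(\eta)$, and with it $\xi$, comes from $H^0(\mathcal F_0\otimes\mathcal E)=H^0(\mathcal E)$. ∎

**Remark 3.2** Let $k=\mathbb C$. Part b) is sharp for every $p$, by Remark 1.4, 1). For part a), write $n=p+a$, so that
$$\frac{(n+1)(n+2)}{p+2}=2n+1-p+\frac{a(a-1)}{p+2}.$$
Green-Lazarsfeld [1988] proved that $2n+1-p$ points of $\mathbb P^n$ in linearly general position satisfy $\mathbf N_{2,p}$. Thus the integer part of the bound in a) is the exact maximum whenever $a(a-1)<p+2$. In the whole range $p\le n\le2p$ the bound is within a factor $4/3$ of the maximum.

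Intersecting with a general linear space of complementary dimension gives a bound on the degree.

**Corollary 3.3** *Let $X\subset\mathbb P^r$ have codimension $c$ and satisfy $\mathbf N_{2,p}$. Then $\deg X\le(c+1)(c+2)/(p+2)$ if $p\le c\le2p$, and $\deg X\le2c+2$ if $c=2p+1$.* ∎

In this range the degree is thus at most linear in the codimension. The earlier inequality $\binom{\deg X+2-p}{2}\le\binom{2c+3-2p}{c+1-p}$ of Alzati-Sierra [2012] allows growth exponential in $c-p$.
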